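\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Optimal control of martingales in a general environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimise an expected running cost $f$ over continuous martingales in $\RR^d$ with unit quadratic variation, either stopped on leaving a convex domain or constrained to have given initial and terminal laws. Cox and Robinson solved the first problem for radial costs. We assume no symmetry. For differentiable $f$, we prove that at almost every time an optimal martingale either diffuses along a single direction determined by its position, or moves tangentially to a level set of $f$. The first alternative holds in the plane away from critical points, and in every dimension for a generic continuous cost. We then determine when the value function, which solves $\lambda_1(D^2v)=-2f$, has smooth fit. In the plane, a modulus of continuity for $f$ guarantees smooth fit if and only if it satisfies Osgood's condition, and we find the optimal modulus of $\nabla v$. In higher dimensions, smooth fit holds for $C^1$ costs and can fail for Lipschitz costs.
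\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the control of a continuous martingale in $\RR^d$ whose total quadratic variation is prescribed, so that the controller chooses only the directions in which to diffuse. For a radial cost on a ball, Cox and Robinson \cite{CR} solved the problem explicitly and found two phenomena. First, an optimal strategy needs only two very degenerate kinds of motion, radial and tangential. Second, the value function is continuously differentiable, even at radii where the usual local time argument for smooth fit does not apply. They left the explanation of this open. Both findings come from a reduction to one dimension. Here we remove the symmetry and prove the general theorem behind each of them.

\subsection{Problem statement}
Let $d\ge2$ and let $f$ be continuous. To a continuous martingale $X$ with $\langle X\rangle_t=t$ up to a stopping time $\tau$, we assign the cost
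\[
J(X)=\EE\int_0^\tau f(X_t)\D t .
\]
In the \emph{exit problem}, $X_0=x$, the time $\tau$ is the exit time from a uniformly convex domain $D$, and we minimise $J(X)+\EE g(X_\tau)$. The value function $v$ is a viscosity solution of
\begin{equation}\label{eq:hjb}
-\tfrac12\lambda_1(D^2v)=f\quad\text{in }D,\qquad v=g\quad\text{on }\partial D,
\end{equation}
where $\lambda_1$ is the smallest eigenvalue. In the \emph{transport problem}, we minimise $J(X)$ given the laws of $X_0$ and $X_\tau$.

\subsection{Related literature}
The radial problem is studied further in \cite{CR2}, and Larsson and Ruf \cite{LR} use the same class of martingales with a different criterion. For $f=0$, the solution of \eqref{eq:hjb} is the convex envelope of $g$, and Oberman and Silvestre \cite{OS} show that it inherits $C^{1,\alpha}$ regularity from $g$. For bounded $f$, Lipschitz estimates are proved by Birindelli, Galise and Ishii \cite{BGI}, and for a wider class of operators by Caneti and Ferrari \cite{CF}. Krylov \cite{Kr} and Zhou \cite{Zh} obtain $C^{1,1}$ estimates for degenerate Bellman equations under bounds on second derivatives of the costs. Our result for $C^1$ costs is in the spirit of these last works. The new phenomena occur for costs that are at most Lipschitz, where we know of no earlier differentiability result without symmetry.

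The closest analogue of our planar theorem concerns convex solutions of $\det D^2u\le1$. Alexandrov \cite{Al} showed that their corners propagate to the boundary, and Mooney \cite{Mo} proved a sharp extension to singularities of the form $|x_2|/|\log|x_2||$. We also argue by propagation. The difficulty for \eqref{eq:hjb} is that the convexity constraint itself varies roughly in space.

\subsection{Motivation --- martingale optimal transport}
The problem of \cite{CR} was proposed as a step towards describing optimal martingale transports in several dimensions. On the line, Beiglb\"ock and Juillet \cite{BJ} found costs for which an optimal one-step transport splits the mass at each point in at most two. In higher dimensions the local structure is much more complicated; see Ghoussoub, Kim and Lim \cite{GKL} and De March \cite{DM}. In continuous time, duality theories are due to Tan and Touzi \cite{TT} and Huesmann and Trevisan \cite{HT}. Our cost is linear in the diffusion matrix, so no strict convexity is available to single out a feedback control. We show that a feedback form holds nevertheless, for arbitrary compactly supported marginals and without assuming that the dual problem has a solution.

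\subsection{Optimal behaviour}
Write $a_t$ for the diffusion matrix of $X$. Theorem~\ref{thm:dichotomy} provides, for either problem, one Borel field of unit vectors $e$ such that, if $f$ is differentiable, \emph{every} optimal martingale satisfies
\[
a_t=e(X_t)e(X_t)^\top\qquad\text{or}\qquad a_t\nabla f(X_t)=0
\]
at almost every time. Thus an optimal martingale can use more than one Brownian motion only while it moves tangentially to the level sets of the cost. If $d=2$ and $f$ has countably many critical points, then every optimiser solves
\begin{equation}\label{eq:sde}
\mathrm dX_t=e(X_t)\D W_t,\qquad t<\tau,
\end{equation}
for a real Brownian motion $W$. By Theorem~\ref{thm:generic}, the same is true in all dimensions for a residual set of continuous costs.

\subsection{Smooth fit}
Suppose that $f$ has a concave modulus of continuity $\omega$, and set
\begin{equation}\label{eq:omegastar}
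\omega_*(r):=\Big(1+\int_r^1\frac{\mathrm ds}{\omega(s)}\Big)^{-1},\qquad 0\le r\le1 .
\end{equation}
\emph{Osgood's condition} $\int_0^1\mathrm ds/\omega(s)=\infty$ says that $\omega_*(0)=0$. The value function is semiconvex, so the failure of smooth fit at $x$ is measured by the dimension of the subdifferential $\partial v(x)$. Theorem~\ref{thm:fit} shows that the largest dimension that can occur is
\[
\begin{cases}
d-1,&\text{for costs with a given modulus that is not Osgood},\\
d-2,&\text{for costs with a given Osgood modulus},\\
0,&\text{for costs of class }C^1.
\end{cases}
\]
For $d=2$, the oscillation of $\nabla v$ at scale $r$ is locally at most $C\omega_*(r)$, and this is optimal for every $\omega$. In particular, a H\"older cost can produce a corner. A Lipschitz cost in the plane gives a gradient with modulus $1/\log(1/r)$, and in general no better. All of our counterexamples are on a ball with $g=0$, as in \cite{CR}.

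\subsection{Outline of the paper}
Section~\ref{sec:form} sets up the two problems. Section~\ref{sec:ex} gives two examples with explicit value functions, which show the limits of smooth fit. Section~\ref{sec:opt} describes the optimal martingales, and Section~\ref{sec:fit} proves the regularity results. Appendix~\ref{app} contains the proofs of the basic facts stated in Section~\ref{sec:form}.

\section{Problem formulation}\label{sec:form}

Fix $d\ge2$ and $f\in C(\RR^d)$. Martingales are defined on arbitrary filtered probability spaces satisfying the usual conditions. For a bounded continuous martingale $X$ in $\RR^d$, put $\langle X\rangle:=\sum_i\langle X^i\rangle$ and
\[
J(X):=\EE\int_0^\infty f(X_t)\D\langle X\rangle_t .
\]
We call $X$ \emph{admissible} if $\langle X\rangle_t=t\wedge\tau$ for a stopping time $\tau$. Then $\EE\tau=\EE|X_\tau-X_0|^2$. Moreover $\mathrm d\langle X^i,X^j\rangle_t=a_t^{ij}\D t$ for a progressively measurable process $a$ of positive semi-definite matrices with $\tr a_t=\mathbf 1_{\{t<\tau\}}$. The phrase ``at almost every time'' refers to the measure $\mathrm dt\otimes\mathrm d\PP$ on $\{t<\tau\}$.

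A Brownian motion that runs along the segment $[y,z]$, from $(1-s)y+sz$ until it reaches an endpoint, has cost
\[
c_f(y,z,s):=2|z-y|^2\int_0^1(s\wedge r)\big(1-(s\vee r)\big)f\big(y+r(z-y)\big)\D r .
\]

\begin{defn}
A real function $u$ on a convex set is \emph{$f$-convex} if, for all $y,z$ in that set and $s\in[0,1]$,
\[
u\big((1-s)y+sz\big)\le(1-s)u(y)+su(z)+c_f(y,z,s).
\]
\end{defn}

Equivalently, on each segment parametrised by arc length, $u$ becomes convex when a second primitive of $2f$ is added. For smooth $u$ this means that $D^2u+2fI\ge0$. If $u$ is $f$-convex and $f\le M$, then $u+M|x|^2$ is convex. So at interior points $u$ has a non-empty convex subdifferential $\partial u(x)$, and each $p\in\partial u(x)$ satisfies
\begin{equation}\label{eq:support}
u(z)-u(x)-p\cdot(z-x)+2|z-x|^2\int_0^1(1-s)f\big(x+s(z-x)\big)\D s\ge0 .
\end{equation}

\subsection{The exit problem}
Whenever we discuss this problem, the following is in force.

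\begin{ass}\label{ass}
The domain $D$ is bounded and convex, with a $C^2$ boundary whose principal curvatures are positive, and $g\in C^2(\RR^d)$.
\end{ass}

We write $\nu$ for the outer unit normal and $M:=\max_{\overline D}|f|$. For $x\in\overline D$, define
\[
v(x):=\inf\big\{J(X)+\EE g(X_\tau)\colon X\text{ admissible},\ X_0=x,\ X_\tau\in\partial D\big\}.
\]
Every point of $\partial D$ is extreme in $\overline D$, so $\tau$ is necessarily the exit time from $D$. Hence $v$ is the weak value function of \cite{CR}.

\begin{prop}\label{prop:value}
\begin{enumerate}
\item[(a)] The function $v$ is continuous on $\overline D$, and it is the largest $f$-convex function on $\overline D$ that is at most $g$ on $\partial D$. For $b\in\partial D$ and $x\in\overline D$,
\begin{equation}\label{eq:bdry}
|v(x)-g(b)-\nabla g(b)\cdot(x-b)|\le C\,(b-x)\cdot\nu(b),
\end{equation}
where $C$ depends only on $D$, $g$ and $M$.
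\item[(b)] The infimum is unchanged if we use only martingales in the filtration of a real Brownian motion. It is also unchanged if we allow all bounded continuous martingales with $X_0=x$ and terminal value in $\partial D$.
\item[(c)] If $\psi$ is $C^2$ and $v-\psi$ has a local minimum at $x\in D$, then $D^2\psi(x)+2f(x)I$ is not positive definite.
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{app}. We identify value functions by means of the next lemma.

\begin{lemma}\label{lem:verify}
Let $u\in C(\overline D)$ be $f$-convex with $u=g$ on $\partial D$. Suppose that for each $x\in D$ there is a unit vector $\xi$ with
\[
u(x+s\xi)+u(x-s\xi)-2u(x)=-2f(x)s^2+o(s^2).
\]
Then $u=v$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:value}(a), $u\le v$. Since $v$ is $f$-convex, the second difference of $v-u+\eps|x|^2$ at $x$ in the direction $\xi$ is at least $2\eps s^2+o(s^2)$. This function therefore attains its maximum on $\partial D$. Let $\eps\downarrow0$.
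\end{proof}

\subsection{The transport problem}
Let $\mu_0,\mu_1$ be compactly supported probability measures, increasing in convex order, and define
\[
MT(\mu_0,\mu_1):=\inf\{J(X)\colon X\text{ admissible},\ X_0\sim\mu_0,\ X_\tau\sim\mu_1\}.
\]
To treat the two problems together, let $\cO$ denote either the class of all optimisers for $MT(\mu_0,\mu_1)$, or the class of all optimisers for the exit problem, from all starting points. The following form of duality is also proved in Appendix~\ref{app}.

\begin{prop}\label{prop:dual}
Both problems have optimisers. There is a compact convex set $K$, containing the paths of all $X\in\cO$, with the following property. For each $\eps>0$ there is a function $u$, smooth near $K$, such that $A:=\frac12D^2u+fI\ge0$ on $K$ and
\[
\EE\int_0^\tau\tr\big(A(X_t)a_t\big)\D t\le\eps\qquad\text{for all }X\in\cO .
\]
\end{prop}

\section{Two examples}\label{sec:ex}

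A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ that vanishes only at $0$. We say that $f$ has modulus $\omega$ if $|f(x)-f(x')|\le\omega(|x-x'|)$ on $\overline D$. Note that $\omega(r)/r$ is non-increasing, so $\omega(r)\ge\omega(1)r$ for $r\le1$.

In this section $D=B_1(0)$ and $g=0$. In each example we write down a compactly supported function $u$, and choose the cost so that $u$ is the value function.

\subsection{Motion along a line}

\begin{prop}\label{prop:ex1}
For every modulus $\omega$ there are a cost with modulus $\omega$ and a constant $c>0$ such that, in coordinates $x=(t,y)\in\RR\times\RR^{d-1}$,
\[
\partial v(0)\supseteq\{(0,q)\colon|q|\le c\,\omega_*(0)\},\qquad|\nabla v(0,y)|\ge c\,\omega_*(|y|)\quad\text{for }0<|y|\le\tfrac14 .
\]
\end{prop}

\begin{proof}
Put $r=|y|$ and $\Phi(r)=\int_0^r\omega_*(s)\D s$, so that $\Phi''=\omega_*^2/\omega$. Choose $\chi\in C_c^\infty(D)$ equal to $1$ on $B_{3/4}(0)$, $\beta\in C_c^\infty(-\frac14,\frac14)$ with $\beta(0)=1$, and a non-negative $\zeta\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[0,\frac14]$. For a small $\eps>0$, define
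\[
u:=\chi r^2+\eps\beta(t)^2\zeta(r)\Phi(r).
\]
Off the segment $\Sigma=\{|t|\le\frac14,\ r=0\}$, the Hessian of $u$ is locally Lipschitz, and hence so is $\lambda:=\lambda_1(D^2u)$.

Consider the region $\{|t|\le\frac12,\ 0<r\le\frac14\}$. Here the eigenvalues of $D^2u$ are $u_r/r\ge2$, with multiplicity $d-2$, and those of
\[
\begin{pmatrix}\eps(\beta^2)''\Phi&2\eps\beta\beta'\omega_*\\2\eps\beta\beta'\omega_*&2+k/\omega\end{pmatrix},\qquad k:=\eps\beta^2\omega_*^2 .
\]
Since $\omega_*\le1$, we have $|\lambda|\le C\eps\le1$. The characteristic equation reads
\begin{equation}\label{eq:char}
\lambda=\eps(\beta^2)''\Phi-4\eps(\beta')^2H(\lambda,k,\omega),\qquad H(\lambda,k,w):=\frac{kw}{(2-\lambda)w+k}.
\end{equation}
For $|\lambda|\le1$, $k\ge0$ and $w>0$, the derivatives $\partial_kH$ and $\partial_wH$ lie in $[0,1]$, while $H$, $\partial_\lambda H$ and $k\,\partial_kH$ lie in $[0,w]$. Since $\partial_rk=2k\omega_*/\omega$, it follows that $|\partial_kH\,\partial_rk|\le2$. For small $\eps$, differentiating \eqref{eq:char} therefore gives
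\[
|\partial_t\lambda|\le C,\qquad|\partial_r\lambda|\le C\big(1+\omega'(r)\big)
\]
almost everywhere. Also $\lambda\to0$ as $r\to0$. Hence $f:=-\lambda/2$, extended by zero to $\Sigma$, has modulus $C\omega$.

A line that is not the $t$-axis meets $\Sigma$ at most once, and any jump in the derivative of $u$ at that point is upward. So $u$ is $f$-convex on such lines and, by continuity, on all lines. The hypothesis of Lemma~\ref{lem:verify} holds off $\Sigma$ with $\xi$ an eigenvector for $\lambda$. It holds on $\Sigma$ with $\xi$ along the $t$-axis, where $u$ vanishes. Thus $v=u$, and the two claims hold with $c=\eps$. Finally, divide $u$ and $f$ by $C$.
\end{proof}

\subsection{Tangential motion}
In dimension three or more, tangential motion in a plane can sustain a corner in the remaining directions.

\begin{prop}\label{prop:ex2}
For $d\ge3$ there is a Lipschitz cost such that $\dim\partial v(x)=d-2$ at some $x\in D$.
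\end{prop}

\begin{proof}
Write $x=(z,y)\in\RR^2\times\RR^{d-2}$, $s=|z|$, $r=|y|$, and $Q=\{|s-\frac12|\le\frac18,\ r\le\frac14\}$. Choose non-negative functions $\chi\in C_c^\infty(D\setminus\{s=0\})$, equal to $1$ near $Q$, and $\beta\in C_c^\infty(\frac38,\frac58)$, with $\beta(\frac12)=1$. Define
\[
u:=\chi\big[(s-\tfrac12)^2+r^2+\eps\beta(s)r\big].
\]
This function is smooth outside a compact subset of $\{r=0\}$ that lies in the interior of $Q$. On $Q\setminus\{r=0\}$ its Hessian has the eigenvalue $u_r/r\ge2$ with multiplicity $d-3$, two eigenvalues $2+O(\eps)$, and the eigenvalue
\[
\frac{u_s}s=\frac{2s-1+\eps\beta'(s)r}{s}\le\frac25+O(\eps),
\]
with eigenvector $(z^\perp,0)$. For small $\eps$ the last one is the smallest, so $f:=-\frac12\lambda_1(D^2u)$ extends to a Lipschitz function.

As in the previous proof, $u$ is $f$-convex on lines not contained in $\{r=0\}$, and hence on all lines. On $Q\cap\{r=0\}$, the second derivative of $u$ in the direction $(z^\perp/s,0)$ is $(2s-1)/s=-2f$. By Lemma~\ref{lem:verify}, $v=u$. Where $s=\frac12$ and $r=0$, the subdifferential is $\{(0,q)\colon|q|\le\eps\}$.
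\end{proof}

\section{Optimal behaviour for general costs}\label{sec:opt}

We return to the class $\cO$ of optimisers of either problem.

\begin{thm}\label{thm:dichotomy}
There is a Borel field $e$ of unit vectors on $\RR^d$ such that every $X\in\cO$ satisfies
\begin{equation}\label{eq:dichotomy}
a_t=e(X_t)e(X_t)^\top\qquad\text{or}\qquad a_t\nabla f(X_t)=0
\end{equation}
at almost every time at which $f$ is differentiable at $X_t$. If $d=2$, the first alternative holds at almost every such time with $\nabla f(X_t)\ne0$.
\end{thm}

We attach to each point a set of directions that depends only on the dual functions. We then show that two lines can lie in this set only if both are tangential, and that the set contains every direction used by an optimiser.

\subsection{Calibrated directions}\label{sec:calibrated}
Fix positive sequences $r_n\to0$ and $\delta_n$. Let $u_n$ and $A_n$ be given by Proposition~\ref{prop:dual} with $\eps=2^{-n}\delta_nr_n^2$. For a fixed $x\in K$, define
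\begin{align*}
f_n(y)&:=\frac{f(x+r_ny)-f(x)}{\delta_n},\\
\tilde u_n(y)&:=\frac{u_n(x+r_ny)-u_n(x)-r_n\nabla u_n(x)\cdot y+r_n^2f(x)|y|^2}{\delta_nr_n^2},\\
w_n(y)&:=\tilde u_n(y)+2|y|^2\int_0^1(1-s)f_n(sy)\D s,
\end{align*}
the last two on $K_n:=(K-x)/r_n$. Then
\begin{equation}\label{eq:scaled}
\tfrac12D^2\tilde u_n(y)+f_n(y)I=\delta_n^{-1}A_n(x+r_ny)\ge0 .
\end{equation}
So $\tilde u_n$ is $f_n$-convex. As $\tilde u_n$ and its gradient vanish at $0$, Taylor's formula gives $w_n\ge0$.

\begin{defn}
Let $\cE(x)$ be the set of $y\in\RR^d$ for which there are $y_n\in K_n$ with $y_n\to y$ and $w_n(y_n)\to0$. We call $x$ \emph{regular} if there is a bounded sequence $b_n\in\RR^d$ such that $f_n(y)-b_n\cdot y\to0$ locally uniformly in $y$.
\end{defn}

At a regular point we have, locally uniformly,
\begin{equation}\label{eq:cubic}
w_n(y)=\tilde u_n(y)+\tfrac13|y|^2\,b_n\cdot y+o(1).
\end{equation}

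\begin{lemma}\label{lem:cross}
Let $x$ be regular, and let $\xi,\xi'$ be linearly independent unit vectors such that the lines $\RR\xi$ and $\RR\xi'$ lie in $\cE(x)$. Then $b_n\cdot\xi\to0$.
\end{lemma}

\begin{proof}
Pass to any subsequence along which $b_n$ has a limit $b$, and put $P(y)=\frac13|y|^2\,b\cdot y$. Take $y,z\in\cE(x)$ with approximating sequences $y_n,z_n$, and write $m=(y+z)/2$ and $h=(z-y)/2$. By \eqref{eq:cubic} and $w_n\ge0$,
\[
\tilde u_n(y_n)\to-P(y),\qquad\tilde u_n(z_n)\to-P(z),\qquad\liminf_n\tilde u_n\big(\tfrac{y_n+z_n}2\big)\ge-P(m).
\]
Moreover $c_{f_n}(y_n,z_n,\frac12)\to|h|^2\,b\cdot m$. The $f_n$-convexity of $\tilde u_n$ now gives
\[
|h|^2\,b\cdot m\ge\tfrac12P(y)+\tfrac12P(z)-P(m)=\tfrac13|h|^2\,b\cdot m+\tfrac23(m\cdot h)(b\cdot h).
\]
Thus $|h|^2\,b\cdot m\ge(m\cdot h)(b\cdot h)$. Substituting $m=y+h$, we obtain
\[
|z-y|^2\,b\cdot y\ge\big(y\cdot(z-y)\big)\big(b\cdot(z-y)\big),\qquad y,z\in\cE(x).
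\]
Take $y=s\xi$ and $z=\xi'$, divide by $s$, and let $s\to0$ from each side. This gives $b\cdot\xi=(\xi\cdot\xi')\,b\cdot\xi'$. The same holds with $\xi$ and $\xi'$ exchanged. Since $|\xi\cdot\xi'|<1$, we conclude that $b\cdot\xi=0$.
\end{proof}

\begin{lemma}\label{lem:range}
Let $X\in\cO$. At almost every time at which $X_t$ is regular, $\ran a_t\subseteq\cE(X_t)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Rescaling.} By the choice of $u_n$,
\begin{equation}\label{eq:sum}
\EE\sum_{n\ge1}\frac1{\delta_nr_n^2}\int_0^\tau\tr\big(A_n(X_s)a_s\big)\D s\le1 .
\end{equation}
By Lebesgue's differentiation theorem and Fubini's theorem, for almost every $t$ we have $r^{-2}\int_t^{t+r^2}|a_s-a_t|\D s\to0$ almost surely as $r\to0$. Fix such a $t$. On $\{t<\tau\}$, we work under a regular conditional law of $(X_{t+\cdot},\int_t^{t+\cdot}a_s\D s)$ given $\mathcal F_t$, treating $x=X_t$ and $a=a_t$ as constants.

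Almost every such law has the following properties. The processes
\[
Y^n_s:=(X_{t+r_n^2s}-x)/r_n,\qquad 0\le s\le1,
\]
are continuous martingales started from $0$. Their diffusion matrices $a^n_s=a_{t+r_n^2s}$ converge to $a$ in $L^1(0,1)$ almost surely. Finally, the conditional expectation of the sum in \eqref{eq:sum} is finite, so
\begin{equation}\label{eq:gap}
\delta_n^{-1}\,\EE\int_0^1\tr\big(A_n(x+r_nY^n_s)a^n_s\big)\D s\to0 .
\end{equation}
By the martingale central limit theorem \cite[Theorem~7.1.4]{EK}, $Y^n$ converges in law to a Brownian motion $Y$ with covariance matrix $a$.

\emph{Step 2: The limit.} Suppose that $x$ is regular, and fix $R>0$. Let $\sigma_n$ and $\sigma$ be the exit times of $Y^n$ and $Y$ from $B_R(0)$, capped at $1$. The process $Y$ is non-degenerate in $\ran a$, so it leaves the closed ball immediately after reaching the sphere. Hence $(Y^n,\sigma_n)\to(Y,\sigma)$ in law. By It\^o's formula, \eqref{eq:scaled} and \eqref{eq:gap},
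\[
\EE\,\tilde u_n(Y^n_{\sigma_n})=-\EE\int_0^{\sigma_n}f_n(Y^n_s)\tr a^n_s\D s+o(1).
\]
Together with \eqref{eq:cubic}, this gives
\[
\EE\,w_n(Y^n_{\sigma_n})=b_n\cdot\EE\Big[\tfrac13|Y_\sigma|^2Y_\sigma-\int_0^\sigma Y_s\D s\Big]+o(1).
\]
The expectation on the right vanishes, because $Y$ and $-Y$ have the same law. Since $w_n\ge0$, it follows that $w_n(Y^n_{\sigma_n})\to0$ in probability.

Let $y\in\ran a$ with $|y|<R$, and let $\eps>0$. Then
\[
\liminf_n\PP\big(|Y^n_{\sigma_n}-y|<\eps\big)\ge\PP\big(|Y_\sigma-y|<\eps\big)>0 .
\]
So for all large $n$ there is $y_n\in K_n$ with $|y_n-y|<\eps$ and $w_n(y_n)<\eps$. Hence $y\in\cE(x)$, and $R$ was arbitrary.
\end{proof}

\subsection{Proof of the dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
We have $y\in\cE(x)$ if and only if
\[
\limsup_n\min_{y'\in K_n}\big\{|y'-y|+w_n(y')\big\}=0 .
\]
The left side is Borel in $(x,y)$ and $1$-Lipschitz in $y$. So $\cE$ has closed values and a Borel graph. The set of $(x,\xi)$ with $|\xi|=1$ and $\RR\xi\subseteq\cE(x)$ is then Borel, as it suffices to test rational multiples of $\xi$, and it has compact sections. Such a set has a Borel projection and a Borel selection \cite[Theorem~18.18]{Ke}. We may therefore choose a Borel unit field $e$ such that $\RR e(x)\subseteq\cE(x)$ whenever $\cE(x)$ contains a line through $0$.

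Take $\delta_n=r_n=1/n$. Each point of differentiability is then regular, with $b_n=\nabla f(x)$. Consider a time at which $x=X_t$ is such a point and $\ran a_t\subseteq\cE(x)$, as in Lemma~\ref{lem:range}. If $\ran a_t=\RR e(x)$, then $\tr a_t=1$ gives the first alternative. Otherwise $\cE(x)$ contains at least two lines through $0$. By Lemma~\ref{lem:cross}, all such lines are orthogonal to $\nabla f(x)$. This gives the second alternative, and for $d=2$ it forces $\nabla f(x)=0$.
\end{proof}

If the first alternative holds at almost every time, then $W=\int e(X)\cdot\mathrm dX$ is a Brownian motion up to $\tau$, and $X$ solves \eqref{eq:sde}. Now the occupation times formula \cite[Corollary~VI.1.6]{RY} shows that, for every Lebesgue-null Borel set $N\subset\RR$,
\begin{equation}\label{eq:occupation}
a^{ii}_t=0\quad\text{at almost every time at which }X^i_t\in N .
\end{equation}
In particular, $X$ spends no time in a countable set before $\tau$. So \eqref{eq:sde} holds when $d=2$ and $f$ is differentiable with countably many critical points.

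\subsection{Generic costs}
We give $C(\RR^d)$ the topology of locally uniform convergence.

\begin{thm}\label{thm:generic}
For each $d\ge2$ there is a dense $G_\delta$ set $\mathcal G\subset C(\RR^d)$ with the following property. For every $f\in\mathcal G$, and every exit or transport problem with cost $f$, there is a Borel unit field $e$ such that all optimisers solve \eqref{eq:sde}.
\end{thm}

\begin{proof}
For $1\le i\le d$ and $n\ge1$, let $\mathcal G_{i,n}$ be the set of $f$ for which there are $r\in(0,1/n)$, $\delta>0$ and an open set $N\subset\RR$ of measure less than $2^{-n}$ with
\[
\sup_{|x|\le n,\ x_i\notin N}\ \min_{\pm}\ \sup_{|y|\le n}\Big|\frac{f(x+ry)-f(x)}\delta\pm y_i\Big|<\frac1n .
\]
This set is open. To see that it is dense, take a smooth $f_0$ and let
\[
f(x)=f_0(x)+k^{-1}\dist(k^2x_i,2\mathbb Z).
\]
Put $\delta=kr$, and let $N$ be the $2nr$-neighbourhood of $k^{-2}\mathbb Z\cap[-n-1,n+1]$. The supremum is then at most $(n/k)\sup_{|x|\le n+1}|\nabla f_0|$. Choosing $k$ large and then $r$ small gives $f\in\mathcal G_{i,n}$. Set $\mathcal G=\bigcap_{i,n}\mathcal G_{i,n}$.

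Let $f\in\mathcal G$ and fix $i$. By the Borel--Cantelli lemma, there are sequences $r_n,\delta_n$ and a Borel null set $N_i$ such that every $x\in K$ with $x_i\notin N_i$ is regular, with $b_n\cdot y=\pm y_i$. For these $x$, let $\cE_i(x)$ be the corresponding set from Section~\ref{sec:calibrated}. For $x_i\in N_i$, let $\cE_i(x)=\{y\colon y_i=0\}$.

By Lemma~\ref{lem:range} and \eqref{eq:occupation}, $\ran a_t\subseteq\bigcap_i\cE_i(X_t)$ at almost every time. If $\bigcap_i\cE_i(x)$ contained two lines through $0$, then by Lemma~\ref{lem:cross} they would lie in $\{y_i=0\}$ for every $i$, which is impossible. So it contains at most one, and we select $e$ as before.
\end{proof}

\begin{remark}
The second alternative in \eqref{eq:dichotomy} cannot be dropped when $d\ge3$. For a radially decreasing cost on a ball, with $g=0$, the diffusion matrix $(I-xx^\top/|x|^2)/(d-1)$ gives the same radius process as the tangential motion of \cite{CR}. It is therefore optimal. We do not know whether Theorem~\ref{thm:generic} has an analogue for generic smooth costs when $d\ge3$, and we make no claim about uniqueness in law for \eqref{eq:sde}.
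\end{remark}

\section{Smooth fit}\label{sec:fit}

We now study the value function of the exit problem, starting with the most regular costs.

\subsection{Continuously differentiable costs}
The next proof combines a perturbation of the path with a change of measure, as in Krylov's method of quasiderivatives \cite{Kr,Zh}.

\begin{prop}\label{prop:C1}
If $f$ is $C^1$, then $v\in C^1(D)$. If $f$ is $C^{1,\alpha}$ with $0<\alpha\le1$, then $v\in C^{1,\alpha}_{\mathrm{loc}}(D)$.
\end{prop}

\begin{proof}
Move a given point of $D$ to the origin. Let $\gamma$ be the gauge function of $D$, and put $G(z)=\gamma(z)g(z/\gamma(z))$. Both functions are $C^2$ away from $0$. Let $X$ be an admissible martingale from $0$ to $\partial D$ in a Brownian filtration. For small $h\in\RR^d$, define the continuous processes
\[
N_t:=\EE[\gamma(X_\tau+h)\mid\mathcal F_t],\qquad Z_t:=\EE[\nabla\gamma(X_\tau)\mid\mathcal F_t],\qquad Y:=\frac{X+h}N .
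\]
Under the measure with density $N_\tau/N_0$, the process $Y$ is a bounded martingale from $h/N_0$ to $\partial D$. By Proposition~\ref{prop:value}(b),
\begin{multline}\label{eq:projective}
N_0\,v(h/N_0)\le\EE\,G(X_\tau+h)\\
+\EE\int_0^\tau\frac{f(Y)}N\big(\mathrm dt-2Y\cdot\mathrm d\langle X,N\rangle+|Y|^2\D\langle N\rangle\big).
\end{multline}

We have $N=1+h\cdot Z+R$, where $Z$ is a bounded martingale and $R$ is a martingale bounded by $C|h|^2$. Hence $\EE\langle Z\rangle_\tau\le C$, $\EE\langle R\rangle_\tau\le C|h|^4$, and $Y=X+h-(h\cdot Z)X+O(|h|^2)$. By the Kunita--Watanabe inequality and $\EE\tau\le C$, the right side of \eqref{eq:projective} equals $J(X)+\EE g(X_\tau)+\ell_X(h)+o(|h|)$, where
\begin{multline*}
\ell_X(h)=\EE\Big[\nabla G(X_\tau)\cdot h-2\int_0^\tau f(X)X\cdot\mathrm d\langle X,h\cdot Z\rangle\\
+\int_0^\tau\Big(\nabla f(X)\cdot\big(h-(h\cdot Z)X\big)-f(X)\,h\cdot Z\Big)\D t\Big].
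\end{multline*}
Since $v$ is locally Lipschitz, the left side equals $v(h)+v(0)\,h\cdot Z_0+O(|h|^2)$. The linear maps and the error terms are bounded uniformly in $X$. Passing to the limit along a subsequence of a minimising sequence, we find $p\in\RR^d$ with
\[
v(h)\le v(0)+p\cdot h+o(|h|).
\]
So the convex function $v+M|x|^2$ is differentiable throughout $D$, and hence is $C^1$. If $f\in C^{1,\alpha}$, the error is $O(|h|^{1+\alpha})$, locally uniformly in the base point. Together with convexity, this gives the second claim.
\end{proof}

\subsection{Propagation of corners}
From now on $f$ has modulus $\omega$. After composing $f$ with the projection onto $\overline D$, we may assume that this modulus and the bound $|f|\le M$ hold on all of $\RR^d$.

Take orthonormal coordinates $(t,y)\in\RR\times\RR^{d-1}$ with origin at a point of $D$. Here $t$ is a space variable. Given $p\in\RR^d$, define
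\[
U(t,y):=v(t,y)-v(0)-p\cdot(t,y)+2\int_0^t(t-s)f(s,0)\D s+M|y|^2 .
\]
This function is convex in $y$, and $U(0,0)=0$. For $\rho,\theta_0>0$, the condition
\begin{equation}\label{eq:corner}
U(t,y)\ge\rho(|y|-\theta_0)-t^2\omega(|y|+\theta_0)\qquad\text{on }D
\end{equation}
expresses that $v$ has a corner of slope $\rho$ at the origin, rounded off at scale $\theta_0$.

We follow this corner along a tube $[-T_0,T]\times\{|y|\le\eta\}\subset D$, where $T_0,T,\eta>0$. Set
\[
m(t):=\min_{|y|\le\eta}U(t,y),\qquad\Theta(t,\rho):=\max_{|y|\le\eta}\Big\{|y|-\frac{U(t,y)-m(t)}\rho\Big\}.
\]
Thus $\Theta(t,\rho)\le\theta$ means that $U(t,y)\ge m(t)+\rho(|y|-\theta)$ for $|y|\le\eta$. In that case every minimiser satisfies $|y|\le\theta$. The function $\Theta$ is continuous in $t$ and non-decreasing in $\rho$. Put $\kappa:=2M+1$.

\begin{lemma}\label{lem:two}
\begin{enumerate}
\item[(a)] If $(t+h,y)$ and $(t-h,y')$ lie in $D$, then
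\[
U(t+h,y)+U(t-h,y')-2U\big(t,\tfrac{y+y'}2\big)\ge-2h^2\omega(|y|\vee|y'|).
\]
\item[(b)] Suppose that $2\theta<\eta$, $2\kappa\eta\le\rho$, and $\Theta(\cdot,\rho)\le\theta$ on $[t-h,t+h]\subseteq[-T_0,T]$. Then
\[
m(t+h)+m(t-h)-2m(t)\le2h^2\omega(2\theta)+8\kappa\theta^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Parametrise the segment by $[-1,1]$, with velocity $(h,\xi)$. Since $v$ is $f$-convex, the distributional second derivative of $U$ along it is bounded below, at the point $(s,z)$, by
\[
-2f(s,z)(h^2+|\xi|^2)+2f(s,0)h^2+2M|\xi|^2\ge-2h^2\omega(|z|).
\]

(b) For $s\in[t-h,t+h]$, let $m^-(s):=\min_{|y|\le\eta}\{U(s,y)-\kappa|y|^2\}\le m(s)$. A minimiser $y$ satisfies $\rho(|y|-\theta)\le\kappa|y|^2\le\rho|y|/2$, so $|y|\le2\theta<\eta$. Hence $m-4\kappa\theta^2\le m^-\le m$.

Suppose that $\psi$ is $C^2$ and that $m^--\psi$ has a local minimum at an interior point $s$, with minimiser $y$. Then $U-\kappa|y|^2-\psi$ has a local minimum at $(s,y)$. So $v$ is touched from below there by a function whose Hessian is block diagonal, with blocks $\psi''(s)-2f(s,0)$ and $2(M+1)I$. Proposition~\ref{prop:value}(c) gives
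\[
\psi''(s)\le2f(s,0)-2f(s,y)\le2\omega(2\theta).
\]
It follows that $m^-(s)-\omega(2\theta)s^2$ is concave, which proves the claim.
\end{proof}

We now combine these inequalities to extrapolate the corner in many short steps. Each step multiplies the rounding scale by four, but loses very little slope.

\begin{lemma}\label{lem:propagate}
Suppose that \eqref{eq:corner} holds. Let $n\ge1$, $\theta_k:=4^k\theta_0$ and $S:=\sum_{k=0}^{n-1}\theta_k/\omega(\theta_k)$. If
\[
2\theta_n<\eta\le\min\Big\{1,\frac\rho{32\kappa}\Big\}\qquad\text{and}\qquad S\ge\max\Big\{\frac{400T^2}\rho,\frac{2T}{T_0\,\omega(1)}\Big\},
\]
then $\Theta(t,\rho/2)\le\theta_n$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Define
\[
s_k:=\frac{T\theta_k}{S\,\omega(\theta_k)},\qquad\eps_k:=\frac{4Ts_k}S,\qquad t_k:=\sum_{j<k}s_j,\qquad\rho_k:=\rho-2\sum_{j<k}\eps_j .
\]
Then $t_n=T$, $2s_k\le T_0$, and $\sum_{k<n}\eps_k=4T^2/S\le\rho/100$. In particular $\rho_k\ge0.98\rho$. Since $\eps_k=4s_k^2\omega(\theta_k)/\theta_k$, concavity gives
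\begin{equation}\label{eq:lin}
h^2\omega(w)\le\eps_kw\qquad\text{for }|h|\le2s_k,\ w\ge\theta_k .
\end{equation}

We prove by induction that $\Theta(\cdot,\rho_k)\le\theta_k$ on $[0,t_k]$. For $k=0$ this follows from \eqref{eq:corner} and $m(0)\le0$. Suppose that it holds for some $k<n$ but fails for $k+1$. In each of two cases we find a point $t$ with $\Theta(t,\rho_{k+1})=4\theta_k$ at which
\begin{equation}\label{eq:goal}
U(t,y)-m(t)\ge\rho_{k+1}|y|-\theta_k\big(3\rho+18\eps_k+128\kappa\theta_k\big),\qquad|y|\le\eta .
\end{equation}
As $\theta_k<\eta/8$, the bracket is at most $(3+0.18+0.5)\rho<4\rho_{k+1}$. So \eqref{eq:goal} gives $\Theta(t,\rho_{k+1})<4\theta_k$, a contradiction.

In both cases we use the following consequence of Lemma~\ref{lem:two}(b) and \eqref{eq:lin}. If $h\le2s_k$ and $\Theta(\cdot,\rho_{k+1})\le4\theta_k$ on $[s-h,s+h]$, then
\begin{equation}\label{eq:mdiff}
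m(s+h)+m(s-h)-2m(s)\le\theta_k(16\eps_k+128\kappa\theta_k).
\end{equation}

\emph{Case I: $s_k\le t_k$.} Let $h\in(0,s_k]$ be minimal with $\Theta(t_k+h,\rho_{k+1})=4\theta_k$. Let $y'$ be a minimiser for $m(t_k-h)$, so that $|y'|\le\theta_k$. By Lemma~\ref{lem:two}(a), \eqref{eq:lin} and the induction hypothesis at $t_k$,
\[
U(t_k+h,y)+m(t_k-h)\ge2m(t_k)+\rho_k(|y|-3\theta_k)-2\eps_k(|y|+\theta_k).
\]
Subtracting \eqref{eq:mdiff} with $s=t_k$ gives \eqref{eq:goal} at $t=t_k+h$.

\emph{Case II: $s_k>t_k$.} Now $t_{k+1}<2s_k\le T_0$. Let $h\in(0,t_{k+1}]$ be minimal with $\max_\pm\Theta(\pm h,\rho_{k+1})=4\theta_k$. By \eqref{eq:corner} and \eqref{eq:lin},
\[
U(\pm h,y)\ge(\rho-\eps_k)|y|-(\rho+\eps_k)\theta_k .
\]
In particular $m(\mp h)\ge-(\rho+\eps_k)\theta_k$. Using \eqref{eq:mdiff} with $s=0$, and $m(0)\le0$, we get
\[
m(\pm h)\le\theta_k(\rho+17\eps_k+128\kappa\theta_k).
\]
The last two displays give \eqref{eq:goal} at both $t=h$ and $t=-h$.
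\end{proof}

\subsection{Behaviour at the boundary}
A corner cannot reach the boundary, because $g$ is smooth. To make this quantitative, fix a compact convex set $D'\subset D$. Since $v$ is bounded and $v+M|x|^2$ is convex, the subgradients of $v$ on $D'$ are bounded by a constant $\Lambda$. Here and below, constants depend only on $D$, $D'$, $g$, $M$ and $\omega$.

\begin{prop}\label{prop:corner}
Suppose that \eqref{eq:corner} holds with the origin in $D'$, and that $|p|,\rho\le\Lambda$. Then $\rho\le C\omega_*(\theta_0\wedge1)$.
\end{prop}

\begin{proof}
\emph{Step 1: Geometry.} Put $T_0=\frac12\dist(D',\partial D)$, and let $b=(T_*,0)$ be the point at which the positive $t$-axis meets $\partial D$. By convexity, the $t$-component of $\nu(b)$ is at least $c_0:=2T_0/\diam D$. So the $y$-component of any unit tangent vector at $b$ has length at least $c_0$.

For small $\delta>0$, set $T=T_*-\delta$ and $\eta=c\delta$. Let $(h,z)$ be a tangent vector at $b$ of length $c\sqrt\delta$, with $h\ge0$. Then $|z|\ge c_0c\sqrt\delta$. We fix the constant $c$ so small that, for all $\delta$ below a fixed threshold, $h\le T$ and $D$ contains the tube $[-T_0,T]\times\{|y|\le\eta\}$ and the two points $(T,0)\pm(h,z)$. This is possible by convexity and the interior ball condition at $b$.

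\emph{Step 2: If $\Theta(\cdot,\rho/2)\le\eta/2$ on $[0,T]$, then $\rho\le C_1\sqrt\delta$.} Let $y_t$ be a minimiser for $m(t)$. On $|y|=\eta$ we have $U(t,y)-m(t)\ge\rho\eta/4$. Convexity along rays from $y_t$ then gives
\[
U(t,y)\ge m(t)+\tfrac\rho8(|y|-\eta)\qquad\text{for all }(t,y)\in D\text{ with }0\le t\le T .
\]
The same argument shows that $y_t$ minimises $U(t,\cdot)$ over the whole section of $D$. Apply Lemma~\ref{lem:two}(a) to $(T+h,z)$ and $(T-h,y_{T-h})$, and use $U(T-h,-z)\ge m(T-h)$. We obtain
\[
U(T+h,z)+U(T-h,-z)-2U(T,y_T)\ge\tfrac\rho8(|z|-3\eta)-Ch^2 .
\]
The three points on the left are within $C\sqrt\delta$ of $b$, and within $C\delta$ of the tangent plane at $b$. Also $U-v$ is bounded in $C^2$. So by \eqref{eq:bdry}, at these points $U$ differs by at most $C\delta$ from a single affine function of bounded slope. Since $|y_T|\le\eta$, the left side is at most $C\delta$. Hence $\rho\sqrt\delta\le C_1\delta$.

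\emph{Step 3: Conclusion.} Take $\delta=c_1\rho^2$. As $\rho\le\Lambda$, we can choose $c_1$ so small that Step 1 applies, $\eta\le\min\{1,\rho/(32\kappa)\}$ and $C_1\sqrt{c_1}<1$.

Suppose that $\theta_0<\eta/8$, and let $n\ge1$ be maximal with $2\theta_n<\eta$. By Step 2, the conclusion of Lemma~\ref{lem:propagate} is false. So its hypothesis on $S$ fails, and $S\le C/\rho$. Since $\theta_n\ge\eta/8$,
\[
\int_{\theta_0}^{\eta/8}\frac{\mathrm ds}{\omega(s)}\le3S\le\frac C\rho .
\]
Whether or not $\theta_0<\eta/8$, we also have
\[
\int_{\eta/8}^1\frac{\mathrm ds}{\omega(s)}\le\frac{\log(8/\eta)}{\omega(1)}\le\frac C\rho .
\]
Therefore $1/\omega_*(\theta_0\wedge1)\le C/\rho$.
\end{proof}

We can now state the full result on smooth fit.

\begin{thm}\label{thm:fit}
Suppose that Assumption~\ref{ass} holds, let $\omega$ be a modulus, and define $\omega_*$ by \eqref{eq:omegastar}.
\begin{enumerate}
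\item[(i)] For every continuous $f$, $\dim\partial v(x)\le d-1$ for all $x\in D$.
\item[(ii)] If $f$ has modulus $\omega$ and $\int_0^1\mathrm ds/\omega(s)=\infty$, then $\dim\partial v(x)\le d-2$ for all $x\in D$. In particular, $v\in C^1(D)$ when $d=2$.
\item[(iii)] If $f$ is $C^1$, then $v\in C^1(D)$ in every dimension.
\item[(iv)] If $d=2$ and $f$ has modulus $\omega$, then for each compact $D'\subset D$,
\[
|q-q'|\le C\,\omega_*(|x-x'|)
\]
whenever $x,x'\in D'$, $|x-x'|\le1$, $q\in\partial v(x)$ and $q'\in\partial v(x')$. The constant depends only on $D$, $D'$, $g$, $M$ and $\omega$.
\end{enumerate}
These statements are sharp on the unit ball with $g=0$. If $\omega$ is not Osgood, equality in \textup{(i)} occurs for a cost with modulus $\omega$. Equality in \textup{(ii)} occurs for a Lipschitz cost. For every $\omega$, there is a cost for which \textup{(iv)} fails if $\omega_*(r)$ is replaced by any function that is $o(\omega_*(r))$ as $r\to0$.
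\end{thm}

\begin{proof}
If $\partial v(x)$ had an interior point, then $v$ could be touched from below at $x$ by arbitrarily convex paraboloids. This contradicts Proposition~\ref{prop:value}(c), and so (i) holds. Part (iii) is Proposition~\ref{prop:C1}, and sharpness follows from Propositions~\ref{prop:ex1} and~\ref{prop:ex2}.

For (ii), suppose that $\dim\partial v(x)=d-1$. Choose coordinates centred at $x$, a vector $p$ and $\rho>0$ such that $p+(0,q)\in\partial v(0)$ for all $|q|\le\rho$. Note that
\[
2\int_0^t(t-s)f(s,0)\D s=2t^2\int_0^1(1-s)f(st,0)\D s .
\]
So \eqref{eq:support} gives $U(t,y)\ge\rho|y|-t^2\omega(|y|)$. Thus \eqref{eq:corner} holds for every $\theta_0>0$. Proposition~\ref{prop:corner} yields $\rho\le C\omega_*(0)=0$, a contradiction.

For (iv), we may assume that $D'$ is convex and $q\ne q'$. Let $r\in(0,1]$ with $|x-x'|\le r$. Choose coordinates centred at $x$ in which $q-q'=(0,2\rho)$ with $\rho>0$, and put $p=(q+q')/2$. Apply \eqref{eq:support} at $x$ and at $x'$. Since $v$ is $\Lambda$-Lipschitz on $D'$ and $|f|\le M$, we get
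\[
U(t,y)\ge\rho y-t^2\omega(|y|),\qquad U(t,y)\ge-\rho y-C_2r-t^2\omega(|y|+r),
\]
where we may take $C_2\ge\Lambda$. Hence \eqref{eq:corner} holds with $\theta_0=C_2r/\rho\ge r$. By Proposition~\ref{prop:corner},
\[
\frac1{\omega_*(r)}=\frac1{\omega_*(\theta_0\wedge1)}+\int_r^{\theta_0\wedge1}\frac{\mathrm ds}{\omega(s)}\le\frac C\rho+\frac{\log(C_2/\rho)}{\omega(1)}\le\frac{C'}\rho .
\]
Take $r=|x-x'|$, or let $r\downarrow0$ if $x=x'$.
\end{proof}

\begin{remark}
For a radial cost on a ball with $g=0$, continuity alone gives smooth fit at each radius $r>0$. The reason is that spheres are curved. Write $f=\tilde f(|x|)$ and $v=\tilde v(|x|)$. Then $f$-convexity along lines tangent to the sphere of radius $s$ gives $\tilde v'_+(s)\ge-2s\tilde f(s)$. Letting $s\uparrow r$ gives $\tilde v'_-(r)\ge-2r\tilde f(r)$. If $\tilde v'_-(r)<q<\tilde v'_+(r)$, then for every $N$ the function $q|x|+N(|x|-r)^2$ touches $v$ from below on $|x|=r$, up to a constant. Its Hessian there has eigenvalues $2N$ and $q/r>-2\tilde f(r)$, contradicting Proposition~\ref{prop:value}(c). This accounts for the smooth fit observed in \cite{CR} at the switch to tangential motion, without any appeal to local time.
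\end{remark}

\appendix
\section{Envelopes and duality}\label{app}

Here we prove Propositions~\ref{prop:value} and~\ref{prop:dual}. The methods are standard: the iteration below is the lamination scheme of Kohn and Strang \cite{KS}, and the duality argument follows the pattern of \cite{TT}. Let $K$ be a compact convex set with non-empty interior.

\begin{lemma}\label{lem:envelope}
Let $\phi\colon K\to(-\infty,\infty]$ be lower semicontinuous, and bounded on $\partial K$. Then $\phi$ has a largest $f$-convex minorant $\hat\phi$, which is bounded. For each probability measure $\mu$ on $K$, there are admissible martingales $X^k$ in $K$ with $X^k_0\sim\mu$ and
\[
J(X^k)+\EE\phi(X^k_\tau)\to\int\hat\phi\D\mu .
\]
They can be defined in the filtration generated by the initial value and an independent real Brownian motion.
\end{lemma}

\begin{proof}
Set $\phi_0=\phi$ and, with the convention $0\cdot\infty=0$,
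\[
\phi_{k+1}(x):=\min\big\{(1-s)\phi_k(y)+s\phi_k(z)+c_f(y,z,s)\big\},
\]
where the minimum is over $y,z\in K$ and $s\in[0,1]$ with $(1-s)y+sz=x$. We are minimising a lower semicontinuous function over the sections of a compact set. So each $\phi_k$ is lower semicontinuous, and minimisers can be chosen in a Borel way \cite[Proposition~7.33]{BS}. Running Brownian motion along $k$ successive minimising segments gives an admissible martingale from $x$ with total cost $\phi_k(x)$.

The sequence $\phi_k$ is decreasing, $\phi_1$ is bounded above, and
\[
\phi_k\ge\min\phi-\max_K|f|\,(\diam K)^2 .
\]
Its limit $\hat\phi$ is $f$-convex. By induction, every $f$-convex minorant of $\phi$ lies below each $\phi_k$. Bounded convergence completes the proof.
\end{proof}

\begin{lemma}\label{lem:smooth}
Every $f$-convex $u\in C(K)$ is a uniform limit on $K$ of functions that are smooth near $K$ and $f$-convex on $K$. Moreover, $\EE u(X_0)\le J(X)+\EE u(X_\infty)$ for every continuous martingale $X$ in $K$.
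\end{lemma}

\begin{proof}
Dilate $u$ slightly about an interior point and then mollify. The result is smooth near $K$, uniformly close to $u$, and $\bar f$-convex for some $\bar f$ uniformly close to $f$. Adding $\max_K|\bar f-f|\,|x|^2$ makes it $f$-convex on $K$. For smooth $u$, with $A=\frac12D^2u+fI$, It\^o's formula gives
\begin{equation}\label{eq:ito}
J(X)+\EE u(X_\infty)-\EE u(X_0)=\EE\sum_{i,j}\int_0^\infty A_{ij}(X_t)\D\langle X^i,X^j\rangle_t .
\end{equation}
This is non-negative, and we pass to the limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:value}]
Apply Lemma~\ref{lem:envelope} with $K=\overline D$, $\phi=g$ on $\partial D$ and $\phi=\infty$ in $D$. For $\mu=\delta_x$, the martingales $X^k$ with $k\ge1$ have finite total cost, so they end on $\partial D$. Hence $v\le\hat\phi$.

Positive curvature gives $|z-b|^2\le C(b-z)\cdot\nu(b)$ for $z\in\overline D$ and $b\in\partial D$. Every admissible $X$ from $x$ to $\partial D$ has $\EE\tau\le\EE|X_\tau-b|^2$, and therefore
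\[
\big|J(X)+\EE g(X_\tau)-g(b)-\nabla g(b)\cdot(x-b)\big|\le C\,\EE|X_\tau-b|^2\le C'(b-x)\cdot\nu(b).
\]
So $\hat\phi$ satisfies \eqref{eq:bdry}. It is thus continuous on $\overline D$ and equal to $g$ on $\partial D$. By Lemma~\ref{lem:smooth}, $\hat\phi(x)$ is at most the total cost of any bounded continuous martingale from $x$ to $\partial D$. This proves that $v=\hat\phi$, together with (a) and (b).

Suppose that (c) fails, and normalise so that $\psi(x)=v(x)$. For small $\delta>0$, the function $\psi-\delta|\cdot-x|^2$ is $f$-convex on a small ball $B$ about $x$, and lies strictly below $v$ near $\partial B$. Add a small positive constant to it, and replace $v$ on $B$ by the maximum of the two functions. Convexity on a segment is a local property and is preserved by maxima. So the result is $f$-convex and exceeds $v$ at $x$, contradicting (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
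Let $B$ be a closed ball. For admissible $X$ with values in $B$, the Burkholder--Davis--Gundy inequality gives $\EE|X_t-X_s|^4\le C|t-s|^2$ and $\EE\tau^2\le C$. So the laws of $(X,\tau)$ are tight. Under any weak limit, $X$ and $|X_t|^2-t\wedge\tau$ remain martingales in the filtration generated by $(X_t,t\wedge\tau)$. This set of laws is therefore compact. The cost $J(X)$ and the laws of $X_0$ and $X_\tau$ are continuous on it. Hence each problem has an optimiser as soon as it has a competitor.

For the exit problem, take $K=\overline D$. By Lemma~\ref{lem:smooth}, choose a smooth $f$-convex $u$ with $|u-v|\le\eps/2$. The claim follows from \eqref{eq:ito}.

For the transport problem, let $K$ be a closed ball containing the supports of $\mu_0$ and $\mu_1$, and let $B$ be a larger concentric ball. For probability measures $\mu$ on $B$, put $F(\mu)=MT(\mu_0,\mu)$, with $\inf\emptyset=\infty$. The function $F$ is convex, by mixing martingales. It is lower semicontinuous by the compactness just proved, and it is finite at $\mu_0$. By the Fenchel--Moreau theorem and Lemma~\ref{lem:envelope} on $B$,
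\begin{align*}
F(\mu_1)&=\sup_{\phi\in C(B)}\Big\{\inf_\mu\Big[F(\mu)+\int\phi\D\mu\Big]-\int\phi\D\mu_1\Big\}\\
&\le\sup_{\phi\in C(B)}\int\hat\phi\D(\mu_0-\mu_1).
\end{align*}
The right side is finite, because $\hat\phi+\max_B|f|\,|x|^2$ is convex and the marginals are in convex order. So competitors exist, and their paths lie in $K$. Each $\hat\phi$ is continuous on $K$. By Lemma~\ref{lem:smooth}, there is a smooth $f$-convex $u$ with $\int u\D(\mu_0-\mu_1)\ge F(\mu_1)-\eps$. The claim again follows from \eqref{eq:ito}.
\end{proof}

\end{document}
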